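# Which beamsplitters reveal single-photon nonlocality in a network?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three single-photon entangled states, shared in a triangle network and measured with beamsplitters of transmissivity $t$, are known to give nonlocal statistics for certain values of $t$. Numerical work led to the conjecture that only five values are exceptions. We disprove this conjecture by constructing exact classical models for all $0.707\ldots\le t\le 0.785\ldots$ In the opposite direction, we prove nonlocality for all $0<|t-1/2|\le 1/12$, a range that reaches arbitrarily close to the balanced beamsplitter. We then give complete classifications for two variants of the experiment. In the triangle with an adjustable splitting ratio at the sources, and in every ring of at least 20 parties with balanced sources, a beamsplitter reveals nonlocality if and only if $t\notin\{0,1/2,1\}$.

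## I. Background

Quantum correlations can resist every explanation by local hidden variables [1]. Whether one photon split between two places can produce such correlations is an old question [2]. Abiuso *et al.* [3] showed that passive optics is enough, provided that three copies of the state $(|01\rangle+|10\rangle)/\sqrt2$ are arranged in a triangle. Each party interferes two modes on a beamsplitter of transmissivity $t$ and records which detectors click.

Their output distribution $p_t$ is local exactly when the "RGB4" distribution of Renou *et al.* [4] with parameter $u=\sqrt t$ is local [3]. By symmetry it suffices to consider $t\ge1/2$. Nonlocality was proven in [3,4] for $t_0<t<1$, where $t_0=0.78500\ldots$ solves $4t^3=9(1-t)$. Classical models were known at $t=1/2$, at $t=1$ and, to machine precision, at $t=t_0$.

The interval $(1/2,t_0)$ has been harder. It was first conjectured to be entirely local [4]. A neural-network study [5] then suggested that it is entirely nonlocal, and this conjecture was adopted in [3]. Pozas-Kerstjens, Gisin and Renou [6] confirmed it for $0.7504\le\sqrt t\le0.8101$ with a computer-assisted inflation proof, and expected larger inflations to cover the rest. Later work addressed noise and loss [7,8], but the proven ranges quoted in 2026 are still those of [4,6] (see [9,10]).

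Two variants have also been studied. With partially entangled sources, the argument of [4] reaches $t>2/3$. For rings of $N$ parties, suitable values of $t$ are known to give nonlocality [3,4,11].

Here we show that the conjecture of [3,5,6] is false, and we enlarge the nonlocal range. We also determine exactly which beamsplitters work in the two variants, the second for $N\ge20$.

## II. The triangle network

We treat the triangle as the case $N=3$ of a ring of parties $A_1,\dots,A_N$, with indices modulo $N$. Source $i$ connects $A_i$ and $A_{i+1}$. A distribution is *local* if it can be written as

$$p(a_1\dots a_N)=\int d\lambda_1\cdots d\lambda_N\ \prod_{i}p_i(a_i|\lambda_{i-1},\lambda_i),\tag{1}$$

with independent classical variables $\lambda_i$. Otherwise it is *nonlocal*.

In the quantum experiment, source $i$ emits one photon in the state

$$\sqrt g\,|\!\rightarrow\rangle+\sqrt{1-g}\,|\!\leftarrow\rangle,\qquad 0<g<1,\tag{2}$$

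where $\rightarrow$ means that the photon travels to $A_{i+1}$ and $\leftarrow$ that it travels to $A_i$. Every party mixes its two modes on a beamsplitter of transmissivity $t$, followed by two ideal detectors that do not resolve photon number. The output is $0$, $L$, $R$ or $2$, according to whether neither detector, the left one, the right one or both click.

We call the resulting distribution $p_{t,g}$. The experiment of [3] is $p_t=p_{t,1/2}$. Reflecting the ring maps $(t,g)$ to $(1-t,1-g)$, so all proofs assume $t\ge1/2$.

## III. Witnessing and simulating single-photon correlations

Our first result concerns the original experiment.

> **Theorem 1.** *In the triangle network, $p_t$ is*
>
> *(a) local for $1/\sqrt2\le t\le t_0$;*
>
> *(b) nonlocal for $1/2<t\le 7/12$.*

Together with earlier work, this gives the following picture.

| Transmissivity | $p_t$ | Proof |
|---|---|---|
| $1/2<t\le0.5833$ | nonlocal | Theorem 1(b) |
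| $0.5632\le t\le0.6562$ | nonlocal | [6] |
| $0.6563\le t<1/\sqrt2$ | open | |
| $1/\sqrt2\le t\le t_0$ | local | Theorem 1(a) |
| $t_0<t<1$ | nonlocal | [3,4] |

We outline the argument here. Full proofs are in the Supplemental Material.

The starting point is the rigidity of token counting [3,4,6]. In any classical model of $p_t$, each source must choose a direction for its "photon". The problem then reduces to finding two local distributions $q^\rightarrow$ and $q^\leftarrow$ on $\{L,R\}^3$, one for each direction in which all three photons can circulate. Their marginals and their sum are prescribed.

For part (a) we construct both distributions. The threshold $t_0$ is the point where a union bound on $q^\leftarrow$ becomes tight. Just below it, the network structure imposes no further obstruction, and a model with four-valued sources works down to $t=1/\sqrt2$.

For part (b) we prove a Bell inequality for the triangle with outputs $A,B,C=\pm1$. If all three outputs have mean $m>0$, every local model obeys

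$$1+\langle ABC\rangle\ge m/2.\tag{3}$$

A simulation of $p_t$ needs $m=2t-1$ and $1+\langle ABC\rangle<3m^2$. These requirements conflict whenever $m\le1/6$.

## IV. Unbalanced sources and larger rings

The classical interval of Theorem 1 is not a limitation of the measurement itself. It disappears if the sources are allowed to split their photons unevenly.

> **Theorem 2.** *In the triangle network, there is a splitting ratio $g$ for which $p_{t,g}$ is nonlocal if and only if $t\notin\{0,1/2,1\}$. One of the choices $g=1/2$ and $g=t$ always suffices.*

For $g=t$ the outcome $RRR$ vanishes by destructive interference. A classical model would then define a triangle-free tripartite graph with edge densities $t$. A theorem of Bondy *et al.* [12] excludes this for $t>(\sqrt5-1)/2$. Theorem 1(b) and Ref. [6] cover the remaining values.

The classical interval also disappears if the sources stay balanced and the network grows.

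> **Theorem 3.** *In every ring of $N\ge20$ parties, $p_t$ is nonlocal if and only if $t\notin\{0,1/2,1\}$.*

For $t\ge13/24$ we use positivity of probabilities. For $1/2<t\le13/24$ we show that, classically, each block of three parties damps the global parity by an amount linear in $2t-1$. The quantum damping is only quadratic.

## V. Discussion

The single-photon triangle experiment, and with it the RGB4 family, is classical on an interval of positive length inside the range where it was believed to be nonlocal. No inflation, however large, can therefore extend the result of [6] to all of $(1/2,t_0)$. Nevertheless, every beamsplitter with $t\notin\{0,1/2,1\}$ reveals single-photon nonlocality with passive optics and no measurement choices, once the sources or the network are suitably chosen.

The classification for the balanced triangle is not complete. The undecided part of $[1/2,1]$ shrinks from length $0.192$ to a single interval of length $0.051$. We have not optimized the bound $N\ge20$, and we have not quantified tolerance to noise. Theorems 1 and 3 are proved without computer assistance. Theorem 2 relies on the computer-assisted result of [6] for $7/12<t\le(\sqrt5-1)/2$.

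---

# Supplemental Material

Throughout, we write

$$w=1-t,\quad u=\sqrt t,\quad v=\sqrt w,\quad m=2t-1,\quad s=2uv=\sqrt{1-m^2}.$$

In local models we take the responses to be deterministic and the hidden variables to have finitely many values, each of positive probability. This loses no generality [13].

## S1. Output distribution

The measurement operators, computed in [3], commute with each party's photon number. They act as follows.

- With no photon, the output is $0$.
- With two photons, the output is $L$, $R$ or $2$, with probabilities $2tw$, $2tw$ and $m^2$.
- A single photon travelling $\rightarrow$ has amplitudes $(u,-v)$ for $(L,R)$.
- A single photon travelling $\leftarrow$ has amplitudes $(v,u)$ for $(L,R)$.

If some party receives no photon, the photon numbers determine all $N$ directions. Given those directions, the outputs are independent and follow the rules above.

Otherwise every party receives exactly one photon, and the two circulating configurations interfere. A string $x\in\{L,R\}^N$ with $k$ letters $R$ then has probability

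$$p_{t,g}(x)=\left(g^{N/2}u^{N-k}v^k+(-1)^k(1-g)^{N/2}v^{N-k}u^k\right)^2.\tag{S1}$$

## S2. Constraints on local models

For the balanced triangle, the following reduction is due to [3,4,6]. We include a proof because we also need it for unbalanced sources and for long arcs of a ring.

**Lemma 1.** *Suppose that there are local distributions $q^\rightarrow,q^\leftarrow$ on $\{L,R\}^N$ such that:*

*(i) under each of them, any $N-2$ consecutive outputs are independent, with $\Pr(R)=w$ under $q^\rightarrow$ and $\Pr(R)=t$ under $q^\leftarrow$;*

*(ii) $g^Nq^\rightarrow(x)+(1-g)^Nq^\leftarrow(x)=p_{t,g}(x)$ for all $x\in\{L,R\}^N$.*

*Then $p_{t,g}$ is local. The converse holds if $g=1/2$, or if $N=3$ and $t\neq1/2$.*

### A. From the two distributions to a local model

Each source draws a direction, equal to $\rightarrow$ with probability $g$. Independently, it draws its hidden variables for both $q^\rightarrow$ and $q^\leftarrow$.

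A party whose two sources point away from it outputs $0$. A party whose two sources point towards it uses the two-photon probabilities of Sec. S1. A party whose two sources have the same direction uses its response function from the model for that direction.

When all directions agree, (ii) gives the correct probabilities. Otherwise, the one-photon parties form arcs of length at most $N-2$, and different arcs share no source. By (i), their outputs are independent and have the correct marginals. This reproduces Sec. S1.

### B. Every local model assigns directions

Take a local model of $p_{t,g}$. Let $\Lambda_i^\rightarrow$ be the set of values of $\lambda_i$ for which $A_i$ can output $0$. Let $\Lambda_i^\leftarrow$ be the set for which $A_{i+1}$ can output $0$. Denote their probabilities by $g_i$ and $g_i'$.

Neighbours never both output $0$, so the two sets are disjoint. Hence

$$g_i+g_i'\le1,\qquad g_{i-1}'g_i\ge\Pr(a_i=0)=g(1-g).\tag{S2}$$

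We claim that $g_i=g$ and $g_i'=1-g$.

If $g=1/2$, multiply the second inequality over $i$ and use $g_ig_i'\le1/4$. Equality must hold throughout, which proves the claim.

If $N=3$ and $t\ne1/2$, the outcome $a_3=2$ has positive probability. It is always accompanied by exactly one $0$. Fix any $(\lambda_2,\lambda_3)$ that gives $a_3=2$. By disjointness, $a_1=0$ exactly when $\lambda_1\in\Lambda_1^\rightarrow$, and $a_2=0$ exactly when $\lambda_1\in\Lambda_1^\leftarrow$. Thus $g_1=\Pr(a_1=0|a_3=2)=g$ and $g_1'=1-g$. The same holds for the other sources.

Both inequalities in (S2) are therefore equalities. So every value of $\lambda_i$ has a direction, and $a_i=0$ exactly when both sources point away from $A_i$.

Let $q^\rightarrow$ and $q^\leftarrow$ be the output distributions conditioned on all directions being $\rightarrow$ or $\leftarrow$, respectively. These conditions preserve the independence of the sources, so both distributions are local. Together they make up the event that nobody outputs $0$, on which all outputs are $L$ or $R$. This proves (ii).

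### C. Marginals on arcs

Let $n\le N-2$, and let $E$ be the event that $A_1,\dots,A_n$ output a given string in $\{L,R\}^n$. None of these parties outputs $0$ on $E$. So if source $n$ points $\rightarrow$, then so do sources $0,\dots,n-1$.

Source $n+1$ is independent of sources $0,\dots,n$, and $a_{n+1}=0$ means that source $n$ points $\leftarrow$ while source $n+1$ points $\rightarrow$. Therefore

$$\Pr(E,\ \text{sources }0,\dots,n\text{ point}\rightarrow)=\Pr(E)-\Pr(E,\ a_{n+1}=0)/g.\tag{S3}$$

The right-hand side is observable. In the quantum experiment it is the probability that $E$ occurs and photon $n$ reaches $A_{n+1}$. Each party in the arc must then have received exactly one photon, travelling $\rightarrow$. So (S3) equals $g^{n+1}t^{n-k}w^k$, where $k$ counts the letters $R$ in the string.

Dividing by $g^{n+1}$ proves (i) for $q^\rightarrow$. Reflection gives the statement for $q^\leftarrow$. ∎

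### D. The values $t=1$ and $t=1/2$

These values are local for all $N$ and $g$. For $t=1$, take $q^\rightarrow$ and $q^\leftarrow$ to be deterministic.

For $t=1/2$, Lemma 1 is satisfied by $q^\rightarrow=q^\leftarrow=2^{-N}(1+\kappa(-1)^k)$, where

$$\kappa=\frac{2[g(1-g)]^{N/2}}{g^N+(1-g)^N}\le1.$$

To realize this distribution, let the sources send uniform bits and let each party output $R$ when its two bits differ. One party then flips its output with probability $(1-\kappa)/2$.

## S3. Local models for $1/\sqrt2\le t\le t_0$

For $N=3$ and $g=1/2$, condition (ii) reads $q^\rightarrow+q^\leftarrow=Q$, where $Q=8p_t$ on $\{L,R\}^3$. The function $Q$ is permutation invariant and has total mass $2$. Each party's marginal for $R$ equals $1$. Moreover,

$$Q(LLR)=tw(1-s)=:e_*,\qquad Q(RRR)=(u^3-v^3)^2=1-3w+\delta(w),\tag{S4}$$

where

$$\delta(w)=3w^2-2\,[w(1-w)]^{3/2}.$$

The union bound gives $q^\leftarrow(RRR)\ge1-3w$. Locality thus requires $\delta\ge0$, which for $t<1$ is the known condition $t\le t_0$.

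> **Idea of the construction.** We find a local $q^\leftarrow$ that carries all the weight of $RRR$ and satisfies $q^\leftarrow(LLR)\le e_*$. The remainder $Q-q^\leftarrow$ then comes from a parity strategy.

In the range considered, $0.2149<w\le w_1:=1-1/\sqrt2=0.29289\ldots$ We use the bounds

$$e_*>0.0186,\qquad 0<\delta'(w)<1.2,\qquad 0\le\delta(w)\le\delta(w_1)=0.06885\ldots\tag{S5}$$

They follow from the values at the endpoints. Indeed, $e_*=s^2(1-s)/4$ decreases with $w$, because $s>2/3$. Also $\delta'(w)=6w-\tfrac32ms$ increases with $w$, because $m<1/\sqrt2$.

### A. A four-valued model for $q^\leftarrow$

Each source sends a value in $\{1,2,3,4\}$ with probabilities $(x_1,x_2,\mu,\nu)$. Party $A_i$ outputs $L$ exactly when the ordered pair $(\lambda_{i-1},\lambda_i)$ belongs to

$$\{12,\ 13,\ 32,\ 24,\ 41,\ 34,\ 43\}.\tag{S6}$$

For $\nu=0$, the pairs that give $R$ form the graph $K_{3,3,3}$ minus a 9-cycle, which appears in [14] as an extremal example for triangle densities.

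Put $\sigma=\mu+\nu$ and $\xi=x_1x_2$. Given $\mu$ and $\nu$, the parameter $\xi$ can take any value in $[0,(1-\sigma)^2/4]$.

Read (S6) as a directed graph. Its directed triangles are $124$, $324$ and $134$. The probability that two given parties both output $L$ is the total weight of paths with two edges. Summing over the middle vertex, this weight is

$$x_1\nu(x_2+\mu)+x_2(x_1+\mu)\nu+\mu(x_1+\nu)(x_2+\nu)+\nu(x_2+\mu)(x_1+\mu).$$

The output distribution is therefore permutation invariant, with

$$\begin{aligned}
\Pr(a_i=L)&=\xi+\mu(1-\mu)+\nu(1-\nu),\\
f:=\Pr(LLL)&=3\nu\,[\xi+(1-\sigma)\mu],\\
e:=\Pr(LLR)&=\mu\,(\xi+\nu\sigma).
\end{aligned}\tag{S7}$$

Inclusion–exclusion gives $\Pr(RRR)=1-3\Pr(a_i=L)+3e+2f$. We will find parameters such that

$$\Pr(a_i=L)=w,\qquad e\le e_*,\qquad 3e+2f=\delta(w).\tag{S8}$$

**Step 1: meeting the first two conditions with $3e+2f\le\delta(w)$.**

If $w\le1/4$, take $\mu=\nu=0$ and $\xi=w$. Then $e=f=0$.

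If $w>1/4$, take $x_1=x_2$ and $\mu=12\nu$, with $0\le\nu\le\nu_1:=0.0075$. Then (S7) gives

$$\begin{aligned}
\Pr(a_i=L)&=\omega(\nu):=\tfrac14+\tfrac{13}{2}\nu-\tfrac{411}{4}\nu^2,\\
3e+2f&=\Sigma(\nu):=\tfrac{21}{2}\nu-201\nu^2+\tfrac{2613}{2}\nu^3,\\
e&=3\nu(1-13\nu)^2+156\nu^3.
\end{aligned}$$

The functions $\omega$ and $e$ increase on $[0,\nu_1]$. So does $\Sigma-1.2\,\omega$, whose derivative is $2.7-155.4\nu+3919.5\nu^2$. At $\nu_1$ we have

$$\omega=0.29297\ldots>w_1,\qquad \Sigma=0.06799\ldots<\delta(w_1),\qquad e=0.01839\ldots<e_*.$$

Hence some $\nu\le\nu_1$ has $\omega(\nu)=w$ and $e<e_*$. For this $\nu$,

$$\Sigma(\nu)-1.2w\ \le\ \Sigma(\nu_1)-1.2\,\omega(\nu_1)\ <\ \delta(w_1)-1.2w_1\ \le\ \delta(w)-1.2w,$$

where the last step uses $\delta'<1.2$. Thus $3e+2f\le\delta(w)$. In both cases $\mu\le0.09$.

**Step 2: reaching equality.**

Keep $\mu$ fixed and raise $\nu$ continuously to $1/8$. Preserve the marginal by setting

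$$\xi=w-\mu(1-\mu)-\nu(1-\nu).$$

The parameters stay admissible. First, $\xi>0.2149-0.0819-0.1094>0$. Second, $d\xi/d\nu=2\nu-1\le-3/4$, while the upper limit $(1-\sigma)^2/4$ has derivative at least $-1/2$.

Along this path, $de/d\nu=\mu(\mu+4\nu-1)\le0$, so $e\le e_*$ continues to hold. At $\nu=1/8$,

$$2f=\tfrac34\left(w-\tfrac7{64}-\tfrac\mu8\right)>0.07>\delta(w).$$

By continuity, (S8) holds at some point of the path. Let $q^\leftarrow$ be the distribution at that point.

### B. A binary model for $q^\rightarrow$

Set $q^\rightarrow=Q-q^\leftarrow$. By (S4) and (S8), this permutation-invariant function has total mass $1$ and marginal $w$ for $R$. It also satisfies

$$q^\rightarrow(RRR)=0,\qquad q^\rightarrow(LLR)=e_*-e.$$

These four numbers determine it, so it suffices to find a permutation-invariant local distribution that shares them.

Let each source send a bit equal to $1$ with probability $b$. A party outputs $L$ if its two bits agree. If they differ, it outputs $R$ with probability $r$ and $L$ otherwise.

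Either zero or two parties see different bits, so $RRR$ never occurs. The marginal for $R$ is $2b(1-b)r$, and $\Pr(LLR)=2b(1-b)r(1-r)$. We therefore choose

$$r=1-\frac{e_*-e}{w},\qquad b(1-b)=\frac{w}{2r}.$$

This is possible because $1\ge r\ge1-t(1-s)\ge s>2w$, which gives $w/(2r)<1/4$.

Both distributions are local and satisfy (i) and (ii). Lemma 1 now proves Theorem 1(a). ∎

## S4. Nonlocality near the balanced beamsplitter

The next proof fixes one hidden value with a small parity error. This device is taken from the approximate rigidity argument of Boreiri *et al.* [7].

**Lemma 2.** *If a triangle-local model has outputs $A,B,C\in\{\pm1\}$, each of mean $m>0$, then $1+\mathbb E[ABC]\ge m/2$.*

*Proof.* Write the responses as $A(\beta,\gamma)$, $B(\gamma,\alpha)$ and $C(\alpha,\beta)$. For each $\gamma$, define

$$a(\gamma)=\mathbb E_\beta A,\qquad b(\gamma)=\mathbb E_\alpha B,\qquad h(\gamma)=\mathbb E_{\alpha,\beta}|C+AB|.$$

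Then $H:=1+\mathbb E[ABC]=\mathbb E\,h$. Choose $\gamma_0$ with $h(\gamma_0)\le H$, and mark quantities evaluated at $\gamma_0$ by the subscript $0$.

We have $h_0\ge m+a_0b_0$. If $a_0b_0\ge0$, this gives $H\ge m$ and we are done.

Otherwise there is $\theta\in(0,1)$ with $\theta a_0+(1-\theta)b_0=0$. For any $\gamma$, put $\rho=\mathbb E_\beta[AA_0]$ and $\rho'=\mathbb E_\alpha[BB_0]$. Since $C$ does not depend on $\gamma$, the triangle inequality gives

$$h+h_0\ge\mathbb E_{\alpha,\beta}|AB-A_0B_0|=1-\rho\rho'.$$

We claim that $1-\rho\rho'\ge\theta a+(1-\theta)b$. This is clear if $\rho\rho'\le0$. If $\rho$ and $\rho'$ have a common sign $\epsilon$, then

$$1-\rho\rho'\ge1-\epsilon\rho=\mathbb E_\beta|A-\epsilon A_0|\ge a-\epsilon a_0.$$

In the same way, $1-\rho\rho'\ge b-\epsilon b_0$. Combining these with weights $\theta$ and $1-\theta$ proves the claim.

Averaging $h+h_0\ge\theta a+(1-\theta)b$ over $\gamma$ gives $2H\ge m$. ∎

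Now suppose that $p_t$ is local and $t>1/2$. Apply Lemma 2 to $q^\leftarrow$, encoding $R$ as $+1$ and $L$ as $-1$. Each output has mean $m=2t-1$. The product of the outputs is $+1$ exactly on $RRR$ and on the permutations of $LLR$. Since $q^\leftarrow\le Q$,

$$\frac m2\le2\,[Q(RRR)+3Q(LLR)]=2(1-s^3)=2\left[1-(1-m^2)^{3/2}\right]<3m^2.$$

Hence $m>1/6$, that is, $t>7/12$. This proves Theorem 1(b). ∎

## S5. Unbalanced sources

Let $\tau=(\sqrt5-1)/2=0.618\ldots$ We use two published results.

- A finite tripartite graph whose three edge densities all exceed $\tau$ contains a triangle [12].
- The RGB4 distribution is nonlocal for $0.7504\le u\le0.8101$ [6]. By the equivalence proved in [3], so is $p_t$ for $t=u^2$.

The second range contains $[7/12,\tau]$. Together with Theorem 1(b), it shows that $g=1/2$ gives nonlocality for $1/2<t\le\tau$.

For $\tau<t<1$, take $g=t$. Equation (S1) gives

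$$p_{t,t}(RRR)=(u^3v^3-v^3u^3)^2=0.$$

Suppose that $p_{t,t}$ is local. Lemma 1 then provides a local $q^\leftarrow$ in which every party outputs $R$ with probability $t$, yet $RRR$ never occurs.

Form a tripartite graph whose vertices are the values of the three hidden variables, weighted by their probabilities. Join two values when the party that receives them outputs $R$. This graph is triangle-free, and its three weighted edge densities equal $t$.

Approximate the weights by rational numbers, keeping all densities above $\tau$. Then replace each vertex by a proportional number of copies. The result is still triangle-free, which contradicts [12].

The values $t=1/2$ and $t=1$ are local by Sec. S2 D, and reflection covers $t<1/2$. This proves Theorem 2. ∎

## S6. Rings of $N$ parties

Let $N\ge20$, $g=1/2$ and $0<m<1$, and suppose that $p_t$ is local. Lemma 1 gives local distributions with

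$$q^\rightarrow(x)+q^\leftarrow(x)=t^{N-k}w^k+w^{N-k}t^k+2(-1)^k(uv)^N.\tag{S9}$$

Encode the outputs as $X_i=+1$ for $L$ and $X_i=-1$ for $R$. Their mean is $m$ under $q^\rightarrow$ and $-m$ under $q^\leftarrow$.

### A. An inequality for three consecutive parties

**Lemma 3.** *Let $\lambda_0,\dots,\lambda_3$ be independent. Let $X_i(\lambda_{i-1},\lambda_i)\in\{\pm1\}$ for $i=1,2,3$ satisfy $\mathbb EX_i=m\in(0,1)$ and $\mathbb E[X_1X_2]=\mathbb E[X_2X_3]=m^2$. Then $W=\mathbb E[X_1X_2X_3\,|\,\lambda_0,\lambda_3]$ obeys*

$$\mathbb E\,W^2\le\mathbb E|W|\le1-\tfrac13m(1-m).$$

*Proof.* The first inequality holds because $|W|\le1$. For the second, define

$$\begin{aligned}
a_1&=\mathbb E[X_1|\lambda_0],& a_2&=\mathbb E[X_1X_2|\lambda_0],\\
b_1&=\mathbb E[X_3|\lambda_3],& b_2&=\mathbb E[X_2X_3|\lambda_3].
\end{aligned}$$

Let $\epsilon=\pm1$ be the sign of $W$, chosen arbitrarily where $W=0$. Put

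$$d=1-|W|=\mathbb E\big[\,|X_1X_2X_3-\epsilon|\ \big|\ \lambda_0,\lambda_3\big].$$

Multiply $X_1X_2X_3-\epsilon$ in turn by $X_1$, $X_3$ and $X_1X_3$, and average over $\lambda_1,\lambda_2$. This gives

$$|b_2-\epsilon a_1|\le d,\qquad|a_2-\epsilon b_1|\le d,\qquad|m-\epsilon a_1b_1|\le d.\tag{S10}$$

Since $a_1b_1-a_2b_2=b_1(a_1-\epsilon b_2)+b_2(\epsilon b_1-a_2)$, we have

$$|a_1b_1-a_2b_2|\le(|b_1|+|b_2|)\,d.$$

The same bound holds with the roles of $a$ and $b$ exchanged. Let $d_0=\mathbb E[d|\lambda_0]$ and $d_3=\mathbb E[d|\lambda_3]$. Averaging the first bound over $\lambda_0$ and the second over $\lambda_3$ yields

$$|mb_1-m^2b_2|\le(|b_1|+|b_2|)\,d_3,\qquad|ma_1-m^2a_2|\le(|a_1|+|a_2|)\,d_0.\tag{S11}$$

We claim that $d+d_0+d_3\ge m(1-m)$ at every $(\lambda_0,\lambda_3)$. We may assume that $d<m(1-m)$.

By (S10), $|a_1b_1|>m^2$, so $S:=|a_1|+|b_1|>2m$. Also by (S10), both $|a_1|+|a_2|$ and $|b_1|+|b_2|$ are at most $S+d$. Then (S11) gives

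$$d_0\ge\frac{m(1+m)|a_1|}{|a_1|+|a_2|}-m^2\ge\frac{m(1+m)|a_1|}{S+d}-m^2,$$

and the corresponding bound holds for $d_3$. Adding the two and using $S>2m>m(1+m)$, we find

$$d_0+d_3\ge m(1-m)-\frac{m(1+m)}{S+d}\,d\ \ge\ m(1-m)-d.$$

This proves the claim. Averaging it gives $3\,\mathbb E d\ge m(1-m)$. ∎

The lemma also holds for mean $-m$, as one sees by changing the sign of every output.

### B. The case $0<m\le1/12$

Multiply (S9) by $(-1)^k$ and sum over $x$. The expectations of $\prod_iX_i$ under the two distributions add up to

$$m^N+(-m)^N+2s^N\ge2s^N.$$

So one of the two models has $\mathbb E\prod_iX_i\ge s^N$.

In that model, cut the ring into $\lfloor N/3\rfloor$ blocks of three parties and at most one shorter block. For each block, let $W_j$ be the product of its outputs, averaged over its internal sources. Then $\mathbb E\prod_iX_i$ is the trace of the product of the integral operators with kernels $W_j$. This trace is at most the product of their Hilbert–Schmidt norms $(\mathbb E\,W_j^2)^{1/2}$.

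By condition (i), Lemma 3 applies to each full block. The shorter block has norm at most $1$. Thus

$$(1-m^2)^N\le\left(1-\tfrac13m(1-m)\right)^{\lfloor N/3\rfloor}.$$

Take logarithms and use $z\le-\ln(1-z)\le z/(1-z)$. Since $\lfloor N/3\rfloor\ge3N/10$ for $N\ge20$, we obtain

$$\frac{m}{1-m^2}\ge\frac{1-m}{10}.$$

For $m\le1/12$, the left side is at most $12/143$ and the right side is at least $11/120$. This is a contradiction.

### C. The case $1/12\le m<1$

Here we use positivity, in the spirit of [4].

A set $I$ that omits at least two parties splits into arcs of length at most $N-2$, and these arcs share no source. Condition (i) therefore gives $\mathbb E\prod_{i\in I}X_i=m^{|I|}$ under $q^\rightarrow$. So $q^\rightarrow$ differs from the product distribution only in correlators of order $N-1$ and $N$. Equivalently,

$$q^\rightarrow(x)=t^{N-k}w^k+(-1)^k(uv)^N\ell(x),$$

where $\ell$ is an affine function of $X_1,\dots,X_N$.

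Average the inequalities $q^\rightarrow\ge0$ and $q^\leftarrow\ge0$ over permutations of the parties. This replaces $\ell$ by a function $\ell(z)=\ell_0+\ell_1z$ of $z=N-2k$. With $y=v/u<1$, equation (S9) turns the two inequalities into

$$y^{-z}+(-1)^k\ell(z)\ge0,\qquad y^{z}+(-1)^k\,(2-\ell(z))\ge0.\tag{S12}$$

*A lower bound on $\ell_1$.* The values of $z$ with $k$ odd are spaced by $4$. They therefore include $z_+$ and $-z_-$ for some $z_\pm\in\{1,2,3,4\}$. By (S12), $\ell(z_+)\ge2-y^{z_+}$ and $\ell(-z_-)\le y^{z_-}$. Since $(1-y^z)/z$ decreases for $z>0$,

$$\ell_1\ge\frac{(1-y^{z_+})+(1-y^{z_-})}{z_++z_-}\ge\frac{1-y^4}{4}.$$

*An upper bound on $\ell_1$.* The values of $z$ with $k$ even include $N$ and $-N'$ for some $N'\in\{N-2,N\}$. By (S12), $\ell(N)\le2+y^N$ and $\ell(-N')\ge-y^{N'}$. Since $N,N'\ge18$,

$$\ell_1\le\frac{(1+y^N)+(1+y^{N'})}{N+N'}\le\frac{1+y^{18}}{18}.$$

For $m\ge1/12$ we have $y^2\le11/13$, and hence $y^{18}<1/4$. The two bounds become $\ell_1\ge12/169>0.071$ and $\ell_1<5/72<0.070$, a contradiction.

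Thus $p_t$ is nonlocal for all $1/2<t<1$. Section S2 D and reflection complete the proof of Theorem 3. ∎
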